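# Bounding the Time Path of the COVID-19 Infection Rate: The Sharp Identified Set

Claude

*Autonomous unpublished manuscript*

**Abstract**

Manski and Molinari (2021) bound the cumulative infection rate one date at a time and then require that the rate not fall. This paper determines the exact identified set for the whole time path. Under their assumptions the set is an explicit polytope, which yields sharp bounds on the rate at each date and on new infections between any two dates. When knowledge of test accuracy varies by date, their interval can have width close to one even though the rate is point identified. We also allow retesting, false positives, and general restrictions on selection into testing, including those of Stoye (2022). If positive results are accurate, or if selection is restricted in one direction only, one pass through the dates gives each sharp endpoint, and the endpoints are jointly attainable. Otherwise joint attainability can fail, but we still characterize the identified set exactly.

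## 1. Introduction

Confirmed cases understate the spread of an infection, because most persons are not tested and some infected persons test negative. Manski and Molinari (2021), henceforth MM, ask what can be learned nonetheless. Let $t_d$ and $r_d$ be the fractions of a population who have been tested and who have tested positive by date $d$. Let $n_d=t_d-r_d$, and let $\theta_d$ be the fraction infected by date $d$.

MM make four assumptions. Each person is tested at most once. Positive results are accurate. The infected share of persons with a negative result lies in $[L_d,U_d]$. The infection rate is at least as high among the tested as among the untested (*testing monotonicity*). Their main result, equation (13) of the April 2020 version, is

$$\max_{i\le d}\,(r_i+L_in_i)\;\le\;\theta_d\;\le\;\min_{j\ge d}\,\frac{r_j+U_jn_j}{t_j}.\tag{1}$$

MM describe (1) as sharp, citing Proposition 1 of Manski and Pepper (2000), and remark that functions of the time path pose a harder problem. Stoye (2022) obtains bounds that are sharp at a single date from restrictions on test sensitivity and on the odds ratio of being tested. He notes that they can be combined across dates as in (1). Sacks et al. (2020) study active infection and add hospital data.

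Bound (1) uses one fact about time, that $\theta_d$ cannot fall. Individual histories imply more. With one test per person, the number of infected persons holding a negative result cannot fall. Nor can the number of persons who are infected or tested. This paper extracts all such information.

We report three results. Theorem 1 gives the identified set for $(\theta_1,\dots,\theta_D)$ when positive results are accurate, with any amount of retesting and with selection restrictions that include those of MM and Stoye. Theorem 2 specializes to the assumptions of MM and replaces (1) by the sharp bound in closed form. Theorem 3 removes the assumption that positive results are accurate. The new bounds can be strictly narrower than those of MM and Stoye with no added assumption. For the constant accuracy bounds that MM use in their application, we prove that their intervals cannot be narrowed.

Several ingredients have precedents. Arpino, De Cao, and Peracchi (2014) and Jiang and Ding (2018) exploit the irreversibility of infection in panel data, where persons are linked across dates. Here only totals are observed. Molinari (2020, Section 2.1) explains that pointwise bounds on a distribution function need not describe its identified set. Lemma 1 is a monotone coupling result of the kind studied by Strassen (1965). The link between monotone constraints and extremal solutions appears in Cottle and Veinott (1972) and Jeavons and Cooper (1995). The hexagons of Section 2.5 are planar generalized polymatroids (Frank and Tardos, 1988). The proofs below do not rely on results from these papers.

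## 2. Methods

We first pose the problem and reduce it to inequalities between adjacent dates. We next solve these inequalities when positive results are accurate, and then without that assumption. We finish with rates of severe illness and other functions of the path.

### 2.1. The Inference Problem

Consider a fixed population and dates $d=1,\dots,D$. The indicators $C_d$, $T_d$, and $R_d$ record whether a person has been infected, has been tested, and has received a positive result by date $d$. Each is nondecreasing in $d$, and $R_d\le T_d$. All quantities equal zero at date 0, and $\Delta$ denotes the change from $d-1$ to $d$. At each date a person belongs to the *untested*, *negative*, or *positive* group. The data are $t_d=P(T_d=1)>0$ and $r_d=P(R_d=1)$. The unknowns are

$$\theta_d=P(C_d=1),\quad x_d=P(C_d=T_d=1,R_d=0),\quad p_d=P(C_d=R_d=1),\quad w_d=x_d+p_d.$$

*Accuracy.* For given intervals contained in $[0,n_d]$ and $[0,r_d]$ respectively,

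$$a^x_d\le x_d\le b^x_d,\qquad a^p_d\le p_d\le b^p_d.\tag{2}$$

Bounds on the two predictive values have this form. Positive results are accurate if $a^p_d=b^p_d=r_d$. In that case a bound on sensitivity, $r_d/(r_d+x_d)$, also has this form.

*Selection.* Let $f_d$ and $g_d$ be continuous and nondecreasing on $[0,t_d]$, with $0\le f_d\le g_d\le 1-t_d$. They bound the mass of untested infected persons:

$$F_d(w_d)\le\theta_d\le G_d(w_d),\qquad F_d(w)=w+f_d(w),\quad G_d(w)=w+g_d(w).\tag{3}$$

Extend $f_d$ and $g_d$ as constants outside $[0,t_d]$. Then $F_d^{-1}$ and $G_d^{-1}$ are increasing and have Lipschitz constant one. We call the restriction *one-sided* if $f_d=0$ for all $d$.

Testing monotonicity is one-sided, with $G_d(w)=w/t_d$. Stoye bounds the ratio $\kappa$ of the odds of being tested for infected and uninfected persons. Given $\kappa$, the mass of untested infected persons is $(1-t_d)w/[w+\kappa(t_d-w)]$. This increases in $w$ and decreases in $\kappa$, so his assumption has the form (3).

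*Retesting.* The mass moving from the negative to the positive group between $d-1$ and $d$ is at most $\rho_d$. This mass necessarily lies between $\max(0,-\Delta n_d)$ and $\Delta r_d$, so we take

$$\max(0,-\Delta n_d)\le\rho_d\le\Delta r_d.\tag{4}$$

One test per person corresponds to $\rho_d=0$. Unrestricted retesting corresponds to $\rho_d=\Delta r_d$.

The identified set $\Theta$ consists of the paths $(\theta_1,\dots,\theta_D)$ generated by distributions of histories that match the data and satisfy these assumptions. We say that $\Theta$ has *envelopes* $\underline\theta$ and $\overline\theta$ if every path in $\Theta$ lies between them and

$$(\underline\theta_1,\dots,\underline\theta_{d-1},\,c,\,\overline\theta_{d+1},\dots,\overline\theta_D)\in\Theta\quad\text{for every $d$ and every }c\in[\underline\theta_d,\overline\theta_d].\tag{5}$$

Then $[\underline\theta_d,\overline\theta_d]$ is the identified set for $\theta_d$, and both envelopes are themselves possible paths.

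### 2.2. What Individual Histories Imply

Write $z=(x,p)$, with $z^x=x$, $z^p=p$, and $z^w=x+p$. The index $k$ ranges over $x,p,w$. We call a set $\{z:\ell^k\le z^k\le u^k\text{ for all }k\}$ a *hexagon*, even if it is degenerate. On a rectangle, $x+p$ takes every value between the sums of the lower and of the upper limits. Hence a hexagon is nonempty if and only if

$$\ell^k\le u^k\text{ for all }k,\qquad \ell^x+\ell^p\le u^w,\qquad \ell^w\le u^x+u^p.\tag{6}$$

Let $\lambda_d=(-\rho_d,0,0)$ and $\mu_d=(\Delta n_d+\rho_d,\Delta r_d,\Delta t_d)$, in the order $x,p,w$. We claim that histories impose exactly the restrictions

$$\Delta\theta_d\ge0,\qquad \lambda_d^k\le\Delta z_d^k\le\mu_d^k+\Delta\theta_d\quad\text{for all }k.\tag{7}$$

*Necessity.* An infected person never leaves the positive group or the tested population, and leaves the negative group only through a retest. This gives the lower inequalities. The upper inequalities are the same statements for the uninfected masses $n_d-x_d$, $r_d-p_d$, and $t_d-w_d$. These can also fall through new infections, by at most $\Delta\theta_d$.

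*Sufficiency.* Let a sequence satisfy (2), (3), and (7). By (2) and (3), the infected mass in each group lies between zero and the size of the group. It suffices to construct one transition, since transitions can be joined in a Markov chain. Use unprimed symbols for date $d-1$ and primed symbols for date $d$. We first choose an intermediate point $z^*$ with

$$\begin{aligned}\max(0,x-\rho)&\le x^*\le\min(x',\,x+\Delta n+\rho),\\ p&\le p^*\le\min(p',\,p+\Delta r),\\ \max(w,\,w'-\Delta\theta)&\le w^*\le\min(w+\Delta t,\,\theta).\end{aligned}\tag{8}$$

To see that one exists, check (6). Each interval is nonempty by (4), (7), $w\le\theta$, and $w'\le\theta'$. The first two lower limits sum to at most $w$, which does not exceed the third upper limit. The first two upper limits sum to the least of

$$w',\qquad p'+x+\Delta n+\rho,\qquad x'+p+\Delta r,\qquad w+\Delta t+\rho.$$

Each of these is at least $w$, by (4) and the lower inequalities in (7). Each is at least $w'-\Delta\theta$, by $\Delta\theta\ge0$ and the upper inequalities.

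Now carry out the testing, with no new infections. Let $\Delta^*$ denote the change from $z$ to $z^*$. Among the infected, move

- $\max(\Delta^*x,0)$ from untested to negative,
- $\max(-\Delta^*x,0)$ from negative to positive,
- $\min(\Delta^*p,\Delta^*w)$ from untested to positive.

Among the uninfected, do the same with $\Delta n-\Delta^*x$, $\Delta r-\Delta^*p$, and $\Delta t-\Delta^*w$ in place of $\Delta^*x$, $\Delta^*p$, and $\Delta^*w$. All of these masses are nonnegative by (8).

The three groups now have their date-$d$ sizes and contain infected masses $\theta-w^*$, $x^*$, and $p^*$. By (8), these are nonnegative and at most $\theta'-w'$, $x'$, and $p'$ respectively. The uninfected masses are therefore nonnegative too. For each infection status no group both sends and receives, so the moves are possible. The total moved from negative to positive is

$$\max(0,\,-\Delta^*x,\,\Delta^*x-\Delta n,\,-\Delta n)\le\rho.$$

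Finally, infect enough persons in each group to reach the date-$d$ masses. This proves:

**Lemma 1.** *A sequence $(z_d,\theta_d)_{d\le D}$ is generated by histories that match the data and satisfy the assumptions if and only if it satisfies (2), (3), and (7).*

### 2.3. Bounding the Path When Positive Results Are Accurate

Let $p_d=r_d$, and write $a_d,b_d$ for $a_d^x,b_d^x$. Put $m_d=\sum_{i\le d}(\Delta r_i-\rho_i)$. Then (7) reduces to $\Delta\theta_d\ge0$ and $\Delta m_d\le\Delta w_d\le\Delta t_d+\Delta\theta_d$. Equivalently, three sequences are nondecreasing:

$$\theta_d,\qquad w_d-m_d,\qquad \theta_d+t_d-w_d.\tag{9}$$

The second equals $x_d$ when there is no retesting. The third is the fraction of persons who are infected or tested.

If $\theta_d=c$, then (2) and (3) confine $w_d$ to $[A_d(c),B_d(c)]$, where

$$A_d(c)=\max\{r_d+a_d,\,G_d^{-1}(c)\},\qquad B_d(c)=\min\{r_d+b_d,\,F_d^{-1}(c)\}.$$

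This interval is nonempty exactly when $c\in I_d=[F_d(r_d+a_d),\,G_d(r_d+b_d)]$. The interval $I_d$ is the single-date bound of MM or Stoye under their respective assumptions. The lowest and highest values of the three quantities in (9) are the components of

$$\varphi_d(c)=\big(c,\;A_d(c)-m_d,\;c+t_d-B_d(c)\big),\qquad \psi_d(c)=\big(c,\;B_d(c)-m_d,\;c+t_d-A_d(c)\big).$$

Vector inequalities, maxima, and minima are taken componentwise. Every path in $\Theta$ therefore satisfies

$$\theta_d\in I_d\text{ for all }d,\qquad \varphi_i(\theta_i)\le\psi_j(\theta_j)\text{ for all }i<j.\tag{10}$$

Conversely, suppose that (10) holds. Abbreviate $A_d=A_d(\theta_d)$ and $B_d=B_d(\theta_d)$, set $A_0=B_0=0$, and let $h_d=\theta_d+t_d$. For $0\le i\le j$,

$$A_i+m_j-m_i\le B_j,\qquad A_j+h_i-h_j\le B_i.$$

For $i\ge1$ this restates (10). For $i=0$ it follows from $m_j\le r_j\le A_j\le B_j\le t_j$. For each $i=0,\dots,D$, define the sequence

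$$w^{(i)}_d=\begin{cases}A_i+h_d-h_i,&d\le i,\\ A_i+m_d-m_i,&d\ge i.\end{cases}$$

Each lies below $B_d$. Each has increments in $[\Delta m_d,\Delta h_d]$, because $\Delta m_d\le\Delta t_d\le\Delta h_d$. Their maximum $w_d=\max_i w_d^{(i)}$ inherits both properties and is at least $A_d$. By Lemma 1, $\theta\in\Theta$.

All components of $\varphi_d$ and $\psi_d$ are continuous and nondecreasing, because $A_d$ and $B_d$ are nondecreasing with Lipschitz constant one. Define, backward and forward in time respectively,

$$\overline\theta_d=\max\Big\{c\in I_d:\varphi_d(c)\le\min_{j>d}\psi_j(\overline\theta_j)\Big\},\qquad \underline\theta_d=\min\Big\{c\in I_d:\psi_d(c)\ge\max_{i<d}\varphi_i(\underline\theta_i)\Big\}.\tag{11}$$

A constraint over an empty range of dates is omitted.

Let $\theta\in\Theta$. If $\theta_j\le\overline\theta_j$ for all $j>d$, then $\theta_d$ belongs to the first set in (11). By induction these sets are nonempty and $\theta\le\overline\theta$. Whenever they are nonempty, $\overline\theta$ satisfies (10) by construction. The argument for $\underline\theta$ is symmetric.

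It remains to check (5). The path in (5) lies between $\underline\theta$ and $\overline\theta$. For $i<j$, either its $i$th coordinate is $\underline\theta_i$ or its $j$th coordinate is $\overline\theta_j$. So its constraint for $(i,j)$ follows from that of $\underline\theta$ or that of $\overline\theta$. We have proved:

**Theorem 1.** *Suppose that positive results are accurate. Under any restrictions (2)–(4), $\Theta$ is the set of paths satisfying (10). It is nonempty if and only if every set in the backward recursion (11) is nonempty. In that case it has the envelopes (11).*

The theorem can strictly improve Stoye's bounds, even after these are combined across dates. Take one test per person, $\kappa=1$, and sensitivity in $[0.7,0.95]$. Let $t=(0.01,0.10,0.11)$ and $r=(0.0019,0.014,0.019)$. His intervals are $[0.200,0.271]$, $[0.147,0.200]$, and $[0.182,0.247]$. Requiring that $\theta_d$ not fall gives $\theta_2=0.2$ and $\theta_3\in[0.200,0.247]$. But $\theta_2=0.2$ forces $x_2=0.006$, and these persons remain infected. The sharp interval for $\theta_3$ is $[0.227,0.247]$, less than half as wide.

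### 2.4. The Sharp Bound under Testing Monotonicity

Now impose exactly the assumptions of MM. Then $a_d=L_dn_d$, $b_d=U_dn_d$, $m_d=r_d$, $A_d(c)=\max(r_d+a_d,t_dc)$, and $B_d(c)=\min(r_d+b_d,c)$. Define

$$a_d^*=\max_{i\le d}L_in_i,\qquad b_d^*=\min_{j\ge d}U_jn_j,\qquad \nu_{ij}=\max\{0,\,(1-U_i)n_i-(1-L_j)n_j\}.$$

*The identified set.* The second component of (10) reads

$$\max(a_i,\,t_i\theta_i-r_i)\le\min(b_j,\,\theta_j-r_j).$$

The third reads

$$\max(\theta_i+n_i-b_i,\;t_i)\le\min\big(\theta_j+n_j-a_j,\;1-(1-t_j)(1-\theta_j)\big).$$

Three of the four inequalities in the third component are redundant. Both terms on the right are at least $t_j\ge t_i$. Also, $t_i\theta_i\le r_i+b_i$ and $\theta_i\le\theta_j\le1$ give

$$\theta_i+n_i-b_i\le1-(1-t_i)(1-\theta_i)\le1-(1-t_j)(1-\theta_j).$$

Thus (10) is equivalent to $a_d^*\le b_d^*$ for all $d$, together with

$$r_d+a_d^*\le\theta_d\le(r_d+b_d^*)/t_d\quad\text{for all }d,\tag{12}$$

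$$\theta_j-\theta_i\ge\nu_{ij}\quad\text{for all }i<j,\tag{13}$$

$$\theta_j-t_i\theta_i\ge r_j-r_i\quad\text{for all }i<j.\tag{14}$$

*The envelopes.* Suppose that $a^*\le b^*$. For any nondecreasing sequence $x$ with $a\le x\le b$, the path $r+x$ satisfies (3) and (9) with $w=r+x$, so it lies in $\Theta$. Taking $x=a^*$ shows that $\underline\theta=r+a^*$.

For $d<j$, let $N_{dj}$ be the largest value of $\nu_{d_0d_1}+\dots+\nu_{d_{s-1}d_s}$ over chains $d=d_0<\dots<d_s=j$, and let $N_{dd}=0$. The greatest vector satisfying (13) and the upper inequality in (12) is

$$\theta_d^*=\min_{j\ge d}\big[(r_j+b_j^*)/t_j-N_{dj}\big].$$

Since $r+b^*\in\Theta$, we have $\theta^*\ge r+b^*$. This gives the lower inequality in (12). It also gives (14), because $t_i\theta_i^*-r_i\le b_i^*\le b_j^*\le\theta_j^*-r_j$. Hence $\overline\theta=\theta^*$.

*New infections.* Fix $d<e$ and $c\in[\underline\theta_d,\overline\theta_d]$. Set $\eta_d(c)=c$ and, for $j>d$,

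$$\eta_j(c)=\max\Big\{\underline\theta_j,\;\max_{d\le i<j}[\eta_i(c)+\nu_{ij}],\;\max_{d\le i<j}[t_i\eta_i(c)+r_j-r_i]\Big\}.$$

By induction, every path in $\Theta$ with $\theta_d=c$ has $\theta_j\ge\eta_j(c)$, and $\eta_j(c)\le\overline\theta_j$. The path equal to $\underline\theta$ before $d$ and to $\eta(c)$ from $d$ on satisfies (12)–(14). So $\eta_e(c)$ is the least value of $\theta_e$ given $\theta_d=c$.

Each $\eta_j$ is nondecreasing with Lipschitz constant one, again by induction. Therefore $\eta_e(c)-c$ is smallest at $c=\overline\theta_d$. The largest value of $\theta_e-\theta_d$ follows from (5), and intermediate values are attained because $\Theta$ is convex. This proves:

**Theorem 2.** *Under the assumptions of MM, $\Theta$ is nonempty if and only if $L_in_i\le U_jn_j$ for all $i\le j$. It is then the polytope (12)–(14). The sharp bound on the infection rate is*

$$r_d+\max_{i\le d}L_in_i\;\le\;\theta_d\;\le\;\min_{j\ge d}\left[\frac{r_j+\min_{l\ge j}U_ln_l}{t_j}-N_{dj}\right].\tag{15}$$

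*For $d<e$, the sharp bound on new infections is*

$$\eta_e(\overline\theta_d)-\overline\theta_d\;\le\;\theta_e-\theta_d\;\le\;\overline\theta_e-\underline\theta_d.\tag{16}$$

Bound (15) is always contained in (1), and the difference can be extreme. Let $t=(\varepsilon,1)$, $r=(0,1-\varepsilon)$, $L=(0,0)$, and $U=(1,0)$. Then (1) gives $\theta_1\in[0,1-\varepsilon]$, whereas (15) gives $\theta_1=0$. There is no conflict with Manski and Pepper (2000). Their proposition concerns the information in the separate intervals and the monotonicity of $\theta_d$, and the model supplies more.

The term $N_{dj}$ counts infections that must occur among persons who have already tested negative. It has identifying power of its own. Let $t=(0.5,0.5,1)$, $r=(0,0,0)$, $L=(0,0.6,0)$, and $U=(0.4,1,0.3)$. Then $N_{13}=0.1$, and the upper bound on $\theta_1$ falls from 0.3 to 0.2.

*Constant accuracy bounds.* If $L_d=L$ and $U_d=U$, then $a^*=a$, $b^*=b$, and $\nu_{ij}=0$. So (1) is sharp at each date. Inequality (14) can still bind. Let $[L,U]=[0.1,0.4]$, $t=(0.5,1)$, and $r=(0,0.3)$. Bound (1) permits $\theta_1=\theta_2=0.4$, while (16) shows that at least ten percent of the population became infected between the two dates.

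However, with constant accuracy bounds (14) is redundant if

$$r_D\le L(1-t_D).\tag{17}$$

To see this, take a nondecreasing path satisfying (12). If $t_i\theta_i-r_i\le Ln_i$, then (14) follows from $Ln_i\le Ln_j\le\theta_j-r_j$. Otherwise $\theta_i>L$, and $\theta_j-t_i\theta_i\ge(1-t_i)\theta_i\ge L(1-t_D)\ge r_j-r_i$. Thus, under (17), $\Theta$ is exactly the set of nondecreasing paths within (1).

### 2.5. Allowing False Positives

We now let both $x_d$ and $p_d$ be unknown. The limits of a nonempty hexagon are *tight* if each is attained. They become tight under the simultaneous substitutions

$$\ell^x\to\max(\ell^x,\ell^w-u^p),\quad u^x\to\min(u^x,u^w-\ell^p),\quad \ell^w\to\max(\ell^w,\ell^x+\ell^p),\quad u^w\to\min(u^w,u^x+u^p),$$

together with the first two with $x$ and $p$ interchanged. The Minkowski sum of two nonempty hexagons is the hexagon whose tight limits are the sums of their tight limits. Indeed, the sum has edges only in the same three directions, and extreme values of linear functions add.

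For $\beta,\delta\ge0$, define

$$H_d(\beta)=\{z:\lambda_d^k\le z^k\le\mu_d^k+\beta\text{ for all }k\},\qquad S(\delta)=\{z:x\ge0,\;p\ge0,\;x+p\le\delta\}.$$

The limits of $H_d(\beta)$ are tight by (4). The triangle $S(\delta)$ has tight limits $0$ and $\delta$ in each coordinate. Hence

$$H_d(\beta)+S(\delta)=H_d(\beta+\delta).\tag{18}$$

Let $X_d$ be the rectangle (2). Call a state $(z,c)$ *admissible* at $d$ if $z\in X_d$ and $F_d(w)\le c\le G_d(w)$. Call a step between states *allowed* if it satisfies (7), that is, if $\Delta\theta_d\ge0$ and $\Delta z_d\in H_d(\Delta\theta_d)$.

*The identified set.* Given a path with $0\le\theta_1\le\dots\le\theta_D$, set $Z_0=\{0\}$ and

$$Z_d=\big(Z_{d-1}+H_d(\Delta\theta_d)\big)\cap\{z\in X_d:G_d^{-1}(\theta_d)\le w\le F_d^{-1}(\theta_d)\}.\tag{19}$$

Then $Z_d$ is the set of values of $z_d$ compatible with the path through date $d$. By Lemma 1, $\theta\in\Theta$ if and only if $Z_D$ is nonempty. Each $Z_d$ is a hexagon, so (19) updates six numbers per date.

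For the next three steps, suppose that selection is one-sided.

*The lower envelope.* If $\Delta z^k\ge\lambda^k$ for all $k$ and $\Delta\theta\ge\Delta w$, then the step is allowed. This is because (4) gives

$$\Delta x\le\Delta w\le\Delta\theta,\qquad \Delta p\le\Delta w+\rho\le\Delta\theta+\Delta r.$$

Let $E_0=\{0\}$. Let $E_d$ be the set of $z\in X_d$ reachable from $E_{d-1}$ by an increment with $\Delta z^k\ge\lambda_d^k$ for all $k$. Then $E_d=(E_{d-1}+H_d(1))\cap X_d$, and the upper limits of the sum do not bind. Denote the tight lower limits of $E_d$ by $\underline x_d,\underline p_d,\underline\theta_d$. The rules above give

$$\begin{gathered}\alpha_d=\max(a_d^x,\,\underline x_{d-1}-\rho_d),\qquad \alpha'_d=\max(a_d^p,\,\underline p_{d-1}),\qquad \underline\theta_d=\max(\underline\theta_{d-1},\,\alpha_d+\alpha'_d),\\ \underline x_d=\max(\alpha_d,\,\underline\theta_d-b_d^p),\qquad \underline p_d=\max(\alpha'_d,\,\underline\theta_d-b_d^x).\end{gathered}\tag{20}$$

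Here $E_d=\{z\in X_d:x\ge\alpha_d,\;p\ge\alpha'_d,\;w\ge\underline\theta_{d-1}\}$. By (6), these sets are all nonempty if and only if

$$\underline x_d\le b_d^x\quad\text{and}\quad\underline p_d\le b_d^p\quad\text{for all }d.\tag{21}$$

Any sequence satisfying Lemma 1 has $z_d\in E_d$. So (21) is necessary, and $\theta_d\ge w_d\ge\underline\theta_d$.

Assume (21). Any point of $E_d$ can be lowered, along the segment toward $(\alpha_d,\alpha'_d)$, to a point of $E_d$ with $w=\underline\theta_d$. Given an admissible state $(z,c)$ with $z\in E_d$, choose a predecessor of $z$ in $E_{d-1}$, lower it in this way, and repeat back to date 1. Lowering a predecessor only increases the following increment. Set $\theta_i=w_i=\underline\theta_i$ for $i<d$. These states are admissible, and each step has $\Delta\theta\ge\Delta w$ and so is allowed. We conclude:

(P) *Every admissible state $(z,c)$ with $z\in E_d$ can be reached along the path $\underline\theta_1,\dots,\underline\theta_{d-1}$.*

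Taking $d=D$ and $c=w=\underline\theta_D$ shows that $\underline\theta\in\Theta$.

*The upper envelope.* Call an admissible state at date $d$ *continuable* if it can be extended to date $D$ by allowed steps between admissible states. Such states exist at each date, since $\Theta$ is nonempty. We construct numbers $\overline\theta_d$ and hexagons $Q_d$ backward in time.

Given $\overline\theta_{d+1}$ and the tight limits $\ell^k,u^k$ of $Q_{d+1}$, put

$$s^k=\overline\theta_{d+1}+\mu^k_{d+1}-\ell^k,\qquad e^k=u^k-\lambda^k_{d+1},\qquad K_d(c)=\{z:c-s^k\le z^k\le e^k\text{ for all }k\}.$$

For $d=D$, take $\overline\theta_{D+1}=s^k=e^k=\infty$. Let $\hat e^k=\min(b_d^k,e^k)$ for $k=x,p$, and let $W=\min(e^w,\hat e^x+\hat e^p)$. Define

$$\begin{aligned}\overline\theta_d&=\min\{\overline\theta_{d+1},\;G_d(W),\;W+s^w,\;\hat e^x+s^x,\;\hat e^p+s^p\},\\ Q_d&=\{z\in X_d\cap K_d(\overline\theta_d):G_d^{-1}(\overline\theta_d)\le w\le\overline\theta_d\}.\end{aligned}\tag{22}$$

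We prove the following by backward induction.

(Q) *The set $Q_d$ consists of the $z$ for which $(z,\overline\theta_d)$ is continuable. Every continuable state $(z,c)$ at date $d$ has $c\le\overline\theta_d$, and there is $z'\in Q_d$ with $z'-z\in S(\overline\theta_d-c)$.*

In words, any continuable state can be raised to the top by infecting more persons, without curing anyone.

Suppose that (Q) holds at $d+1$. By (18), an allowed step to a continuable state can be replaced by an allowed step to a state in $Q_{d+1}\times\{\overline\theta_{d+1}\}$. For $c\le\overline\theta_{d+1}$, the rule for sums gives

$$K_d(c)=Q_{d+1}+\big(-H_{d+1}(\overline\theta_{d+1}-c)\big).$$

Hence an admissible state $(z,c)$ is continuable exactly when

$$c\le\overline\theta_{d+1}\quad\text{and}\quad z\in K_d(c).\tag{23}$$

This also holds trivially at $d=D$. It proves the first sentence of (Q). A continuable state has $x\le\hat e^x$, $p\le\hat e^p$, and $w\le W$, so $c\le\overline\theta_d$.

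Let $\delta=\overline\theta_d-c$. By (18), there is $z''\in K_d(\overline\theta_d)$ with $z''-z\in S(\delta)$. At $d=D$ take $z''=z$. We seek $z'$ with

$$\max(z^k,\,\overline\theta_d-s^k)\le z'^k\le\hat e^k\quad(k=x,p),\qquad \max\big(G_d^{-1}(\overline\theta_d),\,\overline\theta_d-s^w\big)\le w'\le\min(w+\delta,\,e^w).$$

The conditions in (6) hold, for the following reasons.

- The intervals for $x'$ and $p'$ are nonempty, by $z^k\le\hat e^k$ and (22).
- The lower limit for $w'$ is at most $W$ by (22). So it is at most both $e^w$ and $\hat e^x+\hat e^p$.
- That limit is also at most $w+\delta$, since $G_d^{-1}(\overline\theta_d)\le G_d^{-1}(c)+\delta\le w+\delta$ and $c-s^w\le w$.
- The lower limits for $x'$ and $p'$ are at most $x''$ and $p''$. So their sum is at most $w''\le\min(w+\delta,e^w)$.

Any solution has $z'-z\in S(\delta)$ and $w'\le w+\delta\le\overline\theta_d$, and so lies in $Q_d$. This proves (Q). By (Q) and (18), every continuable state at date $d$ can be continued along $\overline\theta_{d+1},\dots,\overline\theta_D$.

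*Intermediate values.* Take the date-$d$ state $(z^0,\underline\theta_d)$ of a sequence that generates $\underline\theta$. It has $z^0\in E_d$ and $w^0=\underline\theta_d$. By (Q) there is $z^1\in Q_d$ with $z^1\ge z^0$, and hence $z^1\in E_d$. For $\tau\in[0,1]$, let $(z^\tau,c^\tau)$ move linearly from $(z^0,\underline\theta_d)$ to $(z^1,\overline\theta_d)$, and put $c(\tau)=\min\{c^\tau,G_d(w^\tau)\}$.

We have $z^\tau\in E_d$ and $w^\tau\le c(\tau)\le G_d(w^\tau)$. The inequalities (23) are linear in $(z,c)$ and remain true when $c$ is lowered. So $(z^\tau,c(\tau))$ is continuable. The continuous function $c(\tau)$ runs from $\underline\theta_d$ to $\overline\theta_d$. Together with (P) and (Q), this proves (5).

*Two-sided selection.* With both false positives and a two-sided restriction, envelopes need not exist. Take random testing, so that $\theta_d=w_d/t_d$, and no retesting. Let $t=(\frac12,\frac12,1)$ and $r=(\frac14,\frac14,\frac14)$. Suppose it is known only that $p_1=\frac18$, $p_3=\frac14$, and $x_3=\frac38$. Then $\theta_3=\frac58$, and the inequality $\Delta p_3\le\Delta\theta_3$ from (7) reads $2x_2+p_2\le\frac38$.

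The choices $(x_1,x_2,p_2)=(\frac18,\frac18,\frac18)$ and $(\frac1{16},\frac1{16},\frac14)$ both satisfy Lemma 1. The first has $\theta_1=\frac12$ and the second has $\theta_2=\frac58$. But $\theta_1\ge\frac12$ implies $x_2\ge x_1\ge\frac18$. Since also $p_2\ge\frac18$, it forces $x_2=p_2=\frac18$ and $\theta_2=\frac12$. So $\Theta$ has no greatest path.

We collect these findings.

**Theorem 3.** *Allow false positives and retesting, under any restrictions (2)–(4).*

*(a) A path belongs to $\Theta$ if and only if $0\le\theta_1\le\dots\le\theta_D$ and the hexagon $Z_D$ in (19) is nonempty.*

*(b) If selection is one-sided, $\Theta$ is nonempty if and only if (21) holds. It then has the envelopes (20) and (22). These require $O(D)$ arithmetic operations and evaluations of $G_d$ and $G_d^{-1}$.*

*(c) If selection is two-sided, $\Theta$ can be nonempty and have no greatest path.*

### 2.6. Bounding Rates of Severe Illness and Other Functions of the Path

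When envelopes exist, any nondecreasing function of the path attains its extreme values at $\underline\theta$ and $\overline\theta$. By (5), for $d<e$ the sharp upper bounds on $\theta_e-\theta_d$ and $\theta_e/\theta_d$ are $\overline\theta_e-\underline\theta_d$ and $\overline\theta_e/\underline\theta_d$, the latter if $\underline\theta_d>0$. When $F_d$ and $G_d$ are affine on $[0,t_d]$, Lemma 1 reduces sharp bounds on any linear function of the path to linear programs with $3D$ variables and $O(D)$ constraints. This covers the example behind Theorem 3(c).

Suppose that positive results are accurate and that an observed fraction $v_d>0$ of the population, all confirmed cases, has a severe outcome. These data add no restriction on $\theta$. In any admissible population, one can order persons by the date of their first positive result, break ties at random, and assign the outcome to the first $v_d$. The sharp bound on the rate of severe illness conditional on infection is therefore $[v_d/\overline\theta_d,\;v_d/\underline\theta_d]$.

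## 3. Data

We use the testing rates and positive rates in Table 1 of the April 2020 version of MM. These cover Illinois, New York, and Italy from March 16 to April 6, 2020. The calculations below treat the rounded entries as exact and are meant as illustrations.

## 4. Results

MM set $[L_d,U_d]=[0.1,0.4]$ on every date. On April 6, $r_D<0.008$ and $L(1-t_D)>0.098$ in all three locations, so (17) holds. Their reported intervals are therefore sharp. Moreover, every nondecreasing path within them is possible. Under those assumptions, the data do not exclude a path with no new infections over the whole period.

The conclusion changes if knowledge of accuracy improves over time. Consider New York on March 23, March 30, and April 6. The testing rates are $(0.005,0.011,0.017)$ and the positive rates among the tested are $(0.280,0.369,0.408)$. Let $L_d=0$ throughout and $U_d=0.4$ on the first two dates. Suppose that a hypothetical validation study supplies a smaller $U_d$ for April 6. Table 1 compares the resulting upper bounds.

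**Table 1: Upper bounds on the infection rate in New York**

| $U_d$ on April 6 | Bound (1), all three dates | Bound (15), March 23 | Bound (15), March 30 | Bound (15), April 6 |
|---|---|---|---|---|
| 0.10 | 0.467 | 0.460 | 0.460 | 0.467 |
| 0.05 | 0.438 | 0.381 | 0.415 | 0.438 |
| 0.01 | 0.414 | 0.300 | 0.378 | 0.414 |

The persons holding a negative result in April include all who held one in March. A limit on infections in the April group thus limits infections in the March group. Bound (1) does not use this fact.

## 5. Discussion

One might have hoped that sharp date-by-date bounds always form two attainable paths. Theorems 1 and 3 show that they do if positive results are accurate or if selection is restricted on one side, and that they need not when both conditions fail. In that remaining case we have an exact test of membership in $\Theta$, and linear programs if the selection restrictions are affine. We have no formula for the endpoints when they are nonlinear.

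Three features of the model deserve attention in applications. First, $t_d$ must count persons rather than specimens. Second, as in MM, the accuracy bound concerns infection status on date $d$, so $x_d$ includes persons infected after a correct negative result. Third, when false positives occur, bounds on sensitivity and specificity need not form a rectangle as in (2). They can be added as linear constraints to Lemma 1, but Theorem 3 does not cover them.

The results concern identification from population totals. We have not studied sampling error.

## 6. Conclusion

Cumulative test counts at different dates describe the same persons. Using this fact gives the exact identified set for the path of the infection rate, with or without retesting and false positives. It also shows that a study of test accuracy at one date can reveal more about other dates than existing bounds indicate.
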